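\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\dimE}{\dim_{\mcl H}^0}
\newcommand{\dimQ}{\dim_{\mcl H}^\gamma}

\title{A short proof of the dimension formulas for\\ Liouville quantum gravity metric ball boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
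\maketitle

\begin{abstract}
Gwynne proved that the Euclidean and quantum Hausdorff dimensions of the boundary of a $\gamma$-Liouville quantum gravity metric ball have essential suprema $2-\xi Q+\xi^2/2$ and $d_\gamma-1$. He also found the corresponding formulas for the thick points on the boundary. We give a short proof of both theorems, for every $\gamma\in(0,2)$ and every radius. We write the Gaussian free field as a random continuous function plus an independent remainder, and condition on the remainder. This freezes the thick points and leaves a slicing problem for a fixed set under a random Weyl scaling of a fixed metric. The two-point estimate for that problem comes from the triangle inequality.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\subsection{Overview}

Fix $\gamma\in(0,2)$, and let $h$ be a whole-plane Gaussian free field (GFF) with average zero on the unit circle. The \emph{$\gamma$-Liouville quantum gravity (LQG) metric} $D_h$, constructed in~\cite{dddf,gm}, is the distance function of the formal metric tensor $e^{\gamma h}(dx^2+dy^2)$. It gives $\BB C$ its usual topology, but has Hausdorff dimension $d_\gamma>2$~\cite{gp}. Its scaling properties are described by
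\[
\xi:=\frac{\gamma}{d_\gamma}\in(0,1)\qquad\text{and}\qquad Q:=\frac2\gamma+\frac\gamma2>2 .
\]

The dimensions of the boundary of a $D_h$-ball were computed by Gwynne~\cite{gwynne}. Gwynne, Pfeffer and Sheffield~\cite{gps} later combined his theorem with a zero-one law to obtain almost sure formulas for a ball stopped on hitting a fixed point. We know of no other proof of the theorem.

Most of~\cite{gwynne} is spent on the lower bound. The difficulty is that one must produce points which have a prescribed thickness and also lie at a prescribed distance from the origin. This is done there by imposing a list of conditions at every scale and proving that the scales are nearly independent.

Here we meet the two requirements with independent sources of randomness. We write $h=h'+F$, where $F$ is a continuous function independent of $h'$. Adding a continuous function does not alter thickness, so the thick points are determined by $h'$. Yet $F$ retains enough randomness at every scale to randomize their distances from the origin. No multiscale events are needed, and the second moment calculation involves only two Gaussian variables at a time.

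\subsection{Dimension of the ball boundary}

For $s>0$ let $\mcl B_s:=\{z: D_h(0,z)<s\}$. Since $D_h$ is a length metric,
\begin{equation}\label{eqn-sphere}
\bdy\mcl B_s=\{z: D_h(0,z)=s\}.
\end{equation}
Write $\dimE$ and $\dimQ$ for Hausdorff dimension in the Euclidean metric and in $D_h$.

\begin{thm}[{\cite[Theorem 1.1]{gwynne}}]\label{thm-bdy}
For every $s>0$,
\[
\esssup\dimE\bdy\mcl B_s=2-\xi Q+\xi^2/2\qquad\text{and}\qquad \esssup\dimQ\bdy\mcl B_s=d_\gamma-1 .
\]
\end{thm}

\subsection{Thick points on the ball boundary}

For $\alpha\in\BB R$ put
\[
\beta_\alpha:=\xi(Q-\alpha)\qquad\text{and}\qquad \Delta_\alpha:=2-\alpha^2/2-\beta_\alpha .
\]
Let $h_r(z)$ be the average of $h$ on the Euclidean circle $\bdy B_r(z)$. The \emph{$\alpha$-thick points}~\cite{hmp} and the \emph{metric $\alpha$-thick points}~\cite{gwynne} are the elements of
\[
\mcl T_h^\alpha:=\Big\{z:\lim_{r\to0}\frac{h_r(z)}{\log r^{-1}}=\alpha\Big\}
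\qquad\text{and}\qquad
\wh{\mcl T}_h^\alpha:=\Big\{z:\lim_{r\to0}\frac{\log\diam(B_r(z);D_h)}{\log r}=\beta_\alpha\Big\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{gwynne}}]\label{thm-thick}
Let $s>0$ and $\alpha\in\BB R$. If $\Delta_\alpha>0$, then both for $T=\wh{\mcl T}_h^\alpha$ and for $T=\mcl T_h^\alpha\cap\wh{\mcl T}_h^\alpha$,
\[
\esssup\dimE(\bdy\mcl B_s\cap T)=\Delta_\alpha
\qquad\text{and}\qquad
\esssup\dimQ(\bdy\mcl B_s\cap T)=\frac{\Delta_\alpha}{\beta_\alpha}=\frac{2-\alpha^2/2}{\xi(Q-\alpha)}-1 .
\]
If $\Delta_\alpha<0$, then $\bdy\mcl B_s\cap\wh{\mcl T}_h^\alpha$ is a.s.\ empty.
\end{thm}

The function $\alpha\mapsto\Delta_\alpha$ is a concave quadratic, positive exactly when $|\alpha-\xi|<\sqrt{4-2\xi Q+\xi^2}$. It is maximal at $\xi$ and negative at $\pm2$. Hence $\Delta_\alpha>0$ implies $|\alpha|<2$ and $\beta_\alpha>0$.

\subsection{The LQG metric and the results we cite}
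\label{sec-inputs}

A metric $D$ on $\BB C$ is \emph{continuous} if it induces the Euclidean topology. It is a \emph{length metric} if $D(z,w)$ is the infimum of the $D$-lengths of paths from $z$ to $w$. Restricting to paths in an open set $U$ defines the \emph{internal metric} $D(\cdot,\cdot;U)$. All our paths have finite $D$-length and are parametrized by $D$-length. For a continuous function $f:\BB C\to\BB R$ and a path $P:[0,T]\to\BB C$, set
\begin{equation}\label{eqn-weyl}
\len_f(P):=\int_0^T e^{\xi f(P(t))}\,dt\qquad\text{and}\qquad D^f(z,w):=\inf_{P:z\to w}\len_f(P).
\end{equation}

The LQG metric is a measurable map $g\mapsto D_g$ from distributions to continuous metrics. It satisfies the following axioms whenever $g$ is a whole-plane GFF plus a random continuous function, the two being coupled in any way~\cite{gm}.
\begin{enumerate}[I.]
\item \textbf{Length space.} $D_g$ is a.s.\ a length metric.
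\item \textbf{Locality.} For a fixed open set $U$, the restriction $g|_U$ a.s.\ determines $D_g(\cdot,\cdot;U)$.
\item \textbf{Weyl scaling.} A.s., $D_{g+f}=(D_g)^f$ for all continuous $f$ simultaneously.
\item \textbf{Coordinate change.} For fixed $r>0$ and $v\in\BB C$, a.s.\ $D_g(r\cdot+v,r\cdot+v)=D_{g(r\cdot+v)+Q\log r}$.
\end{enumerate}

We also use elementary properties of the GFF (Appendix~\ref{sec-gff}), textbook facts about Hausdorff dimension, and the two results below. Neither result concerns metric balls.

\begin{fact}[Moments of distances {\cite[Theorems 1.8 and 1.9]{dfgps}}]\label{fact-moment}
The random variable
\[
W(h):=\max\Big\{1,\ \sup_{u,u'\in\ol{B_{1/2}(0)}}D_h(u,u';\BB D),\ D_h\big(\bdy B_{1/4}(0),\bdy B_{1/2}(0);\BB D\big)^{-1}\Big\}
\]
has finite moments of all orders less than $4d_\gamma/\gamma^2$. In particular $\BB E[W(h)^{2/\xi}]<\infty$.
\end{fact}

\begin{fact}[Gaussian multiplicative chaos]\label{fact-gmc}
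Let $|\alpha|<2$. As $r\to0$, the measures $r^{\alpha^2/2}e^{\alpha h_r(z)}\,dz$ on $\BB D$ converge vaguely in probability to a measure $\mu_h$ determined by $h|_{\BB D}$. Almost surely, $\mu_h$ charges every non-empty open subset of $\BB D$ and is carried by $\mcl T_h^\alpha$. The mass $\mu_h(\ol{B_{1/2}(0)})$ has a finite moment of some order greater than one.
\end{fact}

Fact~\ref{fact-gmc} goes back to Kahane~\cite{kahane}. See~\cite[Theorem 1.1]{berestycki} for the convergence, \cite[Section 3.3]{ds} for the thick points and~\cite[Theorem 2.11]{rv} for the moments, or the book~\cite{bp}. The case $\alpha=0$ is Lebesgue measure, and the case $\alpha<0$ follows on replacing $h$ by $-h$.

\subsection{Outline and related work}

Section~\ref{sec-split} constructs the decomposition $h=h'+F$. Section~\ref{sec-upper} shows that, given $h'$, a small set meets $\bdy\mcl B_s$ with probability at most of the order of its $D_{h'}$-diameter. All the upper bounds then follow from the convergence of one series. Section~\ref{sec-lower} proves a slicing result for an arbitrary continuous length metric, and applies it to $\mu_h$-typical points.

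Two ideas are taken from~\cite[Sections 2.1 and 5]{gwynne}: smoothing the law of a distance with a random multiple of a bump function, and using one large and one small bump for a pair of points. Lemmas~\ref{lem-density} and~\ref{lem-compare} and the moment calculation in Proposition~\ref{prop-sum} are versions of arguments in~\cite{gwynne,gp}; we prove them here. The new steps are the conditioning on $h'$ and the triangle inequality argument in Lemma~\ref{lem-2pt}. They remove the need for the short-range events of~\cite[Sections 4 and 6]{gwynne}, and for all Radon--Nikodym estimates.

Splitting an independent continuous field off a log-correlated field is a known device; see Junnila, Saksman and Webb~\cite{jsw} and Aru, Jego and Junnila~\cite{ajj}. The energy method for level sets is classical, as in Marstrand's slicing theorem~\cite[Chapter 10]{mattila} and Kahane's work on Gaussian processes~\cite{kahane-book}. Balka, Darji and Elekes~\cite{bde} obtain large level sets by randomly perturbing a fixed continuous function. In recent work on other questions about the LQG metric, Bhatia, Gwynne and Harper~\cite{bgh} derive dimension bounds from Lipschitz functions, and Cai~\cite{cai} derives joint densities from Weyl perturbations.

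\subsection{Basic notation}

We write $B_r(z)$ for an open Euclidean ball and $\BB D:=B_1(0)$. The relation $a\preceq b$ means that $a\le Cb$ for a constant $C$ which does not depend on the points, scales, families of paths or tolerance $\delta$ under consideration. The radius $s>0$ is fixed throughout. All $\sigma$-algebras are complete, so that the Hausdorff dimensions we consider are measurable.

For an integer $n\ge0$, let $\mcl Z_n:=\frac14e^{-n}\BB Z^2$. For $v\in\mcl Z_n$, let $B_{n,v}:=\ol{B_{e^{-n}/2}(v)}$. For $z\in\BB C$, let $z_n$ be the point of $\mcl Z_n$ nearest to $z$, with ties broken lexicographically. Then
\begin{equation}\label{eqn-nest}
|z-z_n|<e^{-n}/4\qquad\text{and}\qquad B_{e^{-n}/4}(z)\subset B_{n,z_n}\subset B_{e^{-n}}(z).
\end{equation}
Finally, put
\[
\mcl J:=\{(n,v): n\ge0,\ v\in\mcl Z_n,\ B_{e^{-n}}(v)\subset\BB D\}\qquad\text{and}\qquad A:=\{z:1/4\le|z|\le1/3\}.
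\]
The only element of $\mcl J$ with $n=0$ is $(0,0)$. If $z\in A$ and $n\ge1$, then $(n,z_n)\in\mcl J$.

\section{Splitting the field}
\label{sec-split}

Choose a smooth $\phi:\BB C\to[0,1]$, compactly supported in $\BB D$, which equals $1$ on $\ol{B_{1/2}(0)}$. Set $\phi_{n,v}(u):=\phi(e^n(u-v))$. This function equals $1$ on $B_{n,v}$, vanishes off $B_{e^{-n}}(v)$, and has the same Dirichlet norm as $\phi$. For each $n$, a point lies in at most $64$ of the balls $B_{e^{-n}}(v)$, $v\in\mcl Z_n$. Let $\sigma_n:=c_0(n+1)^{-3}$, where $c_0>0$ is so small that $8\|\phi\|_\nabla\sum_n\sigma_n\le1$.

\begin{prop}\label{prop-split}
We can couple $h$ with i.i.d.\ standard Gaussians $(Y_{n,v})_{(n,v)\in\mcl J}$ so that the series
\[
F:=\sum_{(n,v)\in\mcl J}\sigma_nY_{n,v}\phi_{n,v}
\]
a.s.\ converges uniformly and $h':=h-F$ is independent of $(Y_{n,v})_{(n,v)\in\mcl J}$.
\end{prop}

\begin{proof}
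Write $\psi_j:=\sigma_n\phi_{n,v}$ for $j=(n,v)$. For a finitely supported real sequence $(t_j)$, the overlap bound gives
\[
\Big\|\sum_jt_j\psi_j\Big\|_\nabla\le\sum_n 8\sigma_n\|\phi\|_\nabla\Big(\sum_vt_{n,v}^2\Big)^{1/2}\le\Big(\sum_jt_j^2\Big)^{1/2}.
\]
So the matrix $\mathbf 1_{j=k}-(\psi_j,\psi_k)_\nabla$ is positive semidefinite. Let $(N_j)$ be a centered Gaussian family with this covariance, independent of $h$. Then the variables $Y_j:=(h,\psi_j)_\nabla+N_j$ are i.i.d.\ standard Gaussians.

For an integer $m\ge1$, let
\[
E_m:=\big\{|Y_{0,0}|\le m^2\big\}\cap\big\{|Y_{n,v}|\le mn\text{ for all $(n,v)\in\mcl J$ with $n\ge1$}\big\}.
\]
There are $O(e^{2n})$ indices at level $n$, so a union bound shows that $\BB P[E_m]\to1$ as $m\to\infty$. On $E_m$ the series for $F$ converges uniformly, and
\begin{equation}\label{eqn-F1}
F_1:=F-\sigma_0Y_{0,0}\phi\qquad\text{satisfies}\qquad\|F_1\|_\infty\le c_1m,\quad\text{where } c_1:=64\sum_nn\sigma_n .
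\end{equation}

Finally, for each test function $g$, both $(h,g)$ and $(F,g)$ have covariance $\int\psi_jg$ with $Y_j$. Thus $h'$ and $(Y_j)$ are jointly Gaussian and uncorrelated, hence independent.
\end{proof}

Since $h'$ is a GFF plus a continuous function, $D_{h'}$ is a.s.\ a continuous length metric, and Weyl scaling gives
\begin{equation}\label{eqn-Dh}
D_h=(D_{h'})^F .
\end{equation}
Conditioning on $h'$ therefore places us in the following setting, with $D=D_{h'}$.

\medskip
\noindent\textbf{The fixed-metric setting.}
Let $D$ be a deterministic continuous length metric on $\BB C$, and let $F$ be the random series above. For $\delta\ge0$ and a deterministic family $\Gamma$ of paths, define
\[
S_\delta:=\{z:|D^F(0,z)-s|\le\delta\}\qquad\text{and}\qquad L(\Gamma):=\inf_{P\in\Gamma}\len_F(P),
\]
with $L(\emptyset)=\infty$. When $D=D_{h'}$, we have $S_0=\bdy\mcl B_s$ by~\eqref{eqn-sphere} and~\eqref{eqn-Dh}.

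For $m$ large enough that $\BB P[E_m]>0$, write $\BB P_m:=\BB P[\,\cdot\,|\,E_m]$, with expectation $\BB E_m$. Under $\BB P_m$ the $Y_j$ are still independent. Each is a standard Gaussian conditioned on an interval containing $[-1,1]$, so its density is at most $1$. Moreover, with $M:=\exp(\xi(\sigma_0m^2+c_1m))$,
\begin{equation}\label{eqn-M}
M^{-1}\le e^{\xi F}\le M\qquad\text{and}\qquad M^{-1}D\le D^F\le MD\qquad\text{on }E_m .
\end{equation}
Implicit constants in this setting may depend on $D$, $s$, $m$ and $\xi$.

\section{Upper bounds}
\label{sec-upper}

\subsection{The one-point upper bound}

In this subsection we work in the fixed-metric setting.

\begin{prop}\label{prop-1pt}
For every family $\Gamma$ of paths starting from $0$ and every $\delta>0$,
\begin{equation}\label{eqn-1pt}
\BB P_m\big[|L(\Gamma)-s|\le\delta\big]\preceq\delta .
\end{equation}
In particular, for all $z\in\BB C$, $n\ge0$ and $v\in\mcl Z_n$,
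\begin{equation}\label{eqn-hit}
\BB P_m[z\in S_\delta]\preceq\delta\qquad\text{and}\qquad\BB P_m[B_{n,v}\cap S_0\ne\emptyset]\preceq\diam(B_{n,v};D).
\end{equation}
\end{prop}

We obtain this by varying a single coefficient of $F$.

\begin{lem}\label{lem-density}
Let $j=(n,v)\in\mcl J$. Suppose that each path of $\Gamma$ spends time at least $\ell>0$ in $B_{n,v}$. Then
\[
\BB P_m\big[|L(\Gamma)-s|\le\delta\,\big|\,(Y_k)_{k\ne j}\big]\le\frac{2M\delta}{\xi\sigma_n\ell}.
\]
\end{lem}

\begin{proof}
We may assume $\Gamma\ne\emptyset$. Freeze the other coefficients, and raise $Y_j$ from $x$ to $y$ within the interval allowed by $E_m$. The weight $e^{\xi F}$ does not decrease anywhere. On $B_{n,v}$ it increases by at least $M^{-1}(e^{\xi\sigma_n(y-x)}-1)\ge M^{-1}\xi\sigma_n(y-x)$. So $\len_F(P)$ increases by at least $M^{-1}\xi\sigma_n\ell(y-x)$ for every $P\in\Gamma$, and hence so does $L(\Gamma)$. The values of $Y_j$ for which $|L(\Gamma)-s|\le\delta$ thus lie in an interval of length $2M\delta/(\xi\sigma_n\ell)$. Now use that $Y_j$ has density at most $1$.
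\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-1pt}]
We may assume that $\delta\le s/2$ and that the probability in~\eqref{eqn-1pt} is positive. By~\eqref{eqn-M}, every path of $\Gamma$ then has $D$-length at least $s/(2M)$. It therefore spends time at least
\[
\ell:=\min\{s/(2M),\,D(0,\bdy B_{1/2}(0))\}>0
\]
in $B_{0,0}$. Lemma~\ref{lem-density} with $j=(0,0)$ gives~\eqref{eqn-1pt}. Taking all paths from $0$ to $z$ gives the first bound in~\eqref{eqn-hit}. For the second, note that on $E_m$, if $B_{n,v}$ meets $S_0$, then $v\in S_\delta$ with $\delta=M\diam(B_{n,v};D)$.
\end{proof}

\subsection{Proofs of the dimension upper bounds}

We return to the GFF. For $n\ge0$ and $v\in\mcl Z_n$, let
\begin{align*}
h^{n,v}&:=h(e^{-n}\cdot+v)-h_{e^{-n}}(v), & G_{n,v}&:=h_{e^{-n}}(v)-h_1(v),\\
W_{n,v}&:=W(h^{n,v}), & d_{n,v}&:=\diam(B_{n,v};D_h).
\end{align*}
The field $h^{n,v}$ has the law of $h$. The variable $G_{n,v}$ is centered Gaussian with variance $n$. It is independent of $h^{n,v}|_{\BB D}$, and so by locality it is independent of $W_{n,v}$. Set $\Lambda_{n,v}:=\exp(\xi(h_1(v)+G_{n,v}-Qn))$. By Weyl scaling and coordinate change, a.s.
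\begin{equation}\label{eqn-scale}
W_{n,v}^{-1}\Lambda_{n,v}\le D_h\big(\bdy B_{e^{-n}/4}(v),\bdy B_{e^{-n}/2}(v)\big)\le d_{n,v}\le W_{n,v}\Lambda_{n,v}.
\end{equation}
The term $h_1(v)$ will be harmless, because $v\mapsto h_1(v)$ is a.s.\ locally bounded.

For $R>0$, let $\mcl I_R$ be the set of pairs $(n,v)$ with $n\ge0$ and $v\in\mcl Z_n\cap B_{R+1}(0)$. Let $\mcl I_R^*$ consist of those pairs in $\mcl I_R$ for which $B_{n,v}$ meets $\bdy\mcl B_s$. Define
\[
\tau(\lambda):=2-\lambda Q+\lambda^2/2=\tfrac12(\lambda-\gamma)(\lambda-4/\gamma).
\]

\begin{prop}\label{prop-sum}
Let $\lambda\in[-2,2]$, $a>\tau(\lambda)$ and $R>0$. Almost surely,
\begin{equation}\label{eqn-sum}
\sum_{(n,v)\in\mcl I_R^*}e^{-an}d_{n,v}^{\lambda/\xi-1}<\infty .
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eqn-scale} and Fact~\ref{fact-moment},
\[
\BB E\big[e^{-\lambda h_1(v)}d_{n,v}^{\lambda/\xi}\big]\le e^{-\lambda Qn}\,\BB E\big[e^{\lambda G_{n,v}}\big]\,\BB E\big[W_{n,v}^{2/\xi}\big]\preceq e^{(\tau(\lambda)-2)n}.
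\]
Since $\mcl I_R$ has $O(e^{2n})$ elements at level $n$, a.s.\ $\sum_{\mcl I_R}e^{-an}d_{n,v}^{\lambda/\xi}<\infty$. As $F$ is bounded, $D_h$ and $D_{h'}$ are bi-Lipschitz equivalent. So this sum is also finite with $d'_{n,v}:=\diam(B_{n,v};D_{h'})$ in place of $d_{n,v}$. Now condition on $h'$. By~\eqref{eqn-hit},
\[
\BB E_m\Big[\sum_{(n,v)\in\mcl I_R^*}e^{-an}(d'_{n,v})^{\lambda/\xi-1}\Big]\preceq\sum_{(n,v)\in\mcl I_R}e^{-an}(d'_{n,v})^{\lambda/\xi}<\infty .
\]
Using the bi-Lipschitz equivalence again, we get~\eqref{eqn-sum} a.s.\ on $E_m$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bdy}, upper bound]
For each $n$, the balls $B_{n,v}$ with $(n,v)\in\mcl I_R^*$ cover $\bdy\mcl B_s\cap B_R(0)$, and their contribution to~\eqref{eqn-sum} tends to zero as $n\to\infty$. Taking $\lambda=\xi$, we see that this set a.s.\ has Euclidean dimension at most $\tau(\xi)=2-\xi Q+\xi^2/2$. For $\lambda\in(\gamma,2]$ we have $\tau(\lambda)<0$, so we may take $a=0$. Hence the quantum dimension is a.s.\ at most $\lambda/\xi-1$, which tends to $d_\gamma-1$ as $\lambda\downarrow\gamma$. Finally let $R\to\infty$.
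\end{proof}

To pass between the two dimensions on thick points, and for later use, we define for a continuous metric $D$ and $\beta>0$ the set of \emph{$\beta$-regular points}
\begin{equation}\label{eqn-regular}
\mcl R^\beta(D):=\Big\{z\in\BB C:\lim_{u\to z}\frac{\log D(z,u)}{\log|z-u|}=\beta\Big\}.
\end{equation}
If $\beta_\alpha>0$, then $\mcl R^{\beta_\alpha}(D_h)\subset\wh{\mcl T}_h^\alpha$ by the triangle inequality.

\begin{lem}\label{lem-compare}
Suppose $\beta:=\beta_\alpha>0$. Every set $X\subset\wh{\mcl T}_h^\alpha$ satisfies $\dimQ X\le\beta^{-1}\dimE X$, with equality if $X\subset\mcl R^\beta(D_h)$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,\beta)$. For each $z\in X$ there is an integer $k$ such that $D_h(z,u)\le|z-u|^{\beta-\eta}$ whenever $|z-u|\le1/k$. Splitting $X$ according to $k$, and then into pieces of diameter at most $1/k$, we write it as a countable union of sets on which this bound holds for all pairs. Hence $\dimQ X\le\dimE X/(\beta-\eta)$. If $X\subset\mcl R^\beta(D_h)$, we can also require $D_h(z,u)\ge|z-u|^{\beta+\eta}$, which gives $\dimQ X\ge\dimE X/(\beta+\eta)$. Let $\eta\to0$.
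\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-thick}, upper bound]
Write $\beta=\beta_\alpha$ and $X=\bdy\mcl B_s\cap\wh{\mcl T}_h^\alpha\cap B_R(0)$. Let $\lambda$ be the point of $[-2,2]$ nearest to $\alpha$, and put
\[
b_0:=\tau(\lambda)+\beta(\lambda/\xi-1)=2+\lambda^2/2-\alpha\lambda-\beta .
\]
If $|\alpha|\le2$, then $b_0=\Delta_\alpha$. If $|\alpha|>2$, then $b_0=4-2|\alpha|-\beta\le(2-\xi)(2-|\alpha|)<0$.

Given $b>b_0$, choose $a>\tau(\lambda)$ with $a+\beta(\lambda/\xi-1)<b$. Call $(n,v)\in\mcl I_R^*$ \emph{heavy} if its term in~\eqref{eqn-sum} is at least $e^{-bn}$. The sum of $e^{-bn}$ over heavy pairs is a.s.\ finite. If $z\in X$, then $d_{n,z_n}=e^{-\beta n+o(n)}$ by~\eqref{eqn-nest}, so $(n,z_n)$ is heavy for all large $n$. Thus for each $N$, the balls $B_{n,v}$ with $(n,v)$ heavy and $n\ge N$ cover $X$.

If $\Delta_\alpha>0$, this gives $\dimE X\le b$. Letting $b\downarrow b_0$ gives $\dimE X\le\Delta_\alpha$, and then $\dimQ X\le\Delta_\alpha/\beta$ by Lemma~\ref{lem-compare}. If $\Delta_\alpha<0$, then $b_0<0$ and we may take $b=0$. There are then only finitely many heavy pairs, so $X$ is empty. In both cases, let $R\to\infty$.
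\end{proof}

\section{Lower bounds}
\label{sec-lower}

The lower bounds follow from two statements. The first does not involve the GFF, and the second does not involve metric balls.

\begin{prop}[Slicing]\label{prop-slice}
In the fixed-metric setting, let $\beta,\Delta>0$ and let $X\subset A\cap\mcl R^\beta(D)$ be a deterministic Borel set with $\dimE X>\Delta+\beta$. Then $\dimE(X\cap S_0)\ge\Delta$ with positive probability.
\end{prop}

\begin{prop}[Regular thick points]\label{prop-regular}
If $|\alpha|<2$, then a.s.
\[
\dimE\big(A\cap\mcl T_h^\alpha\cap\mcl R^{\beta_\alpha}(D_h)\big)\ge2-\alpha^2/2 .
\]
\end{prop}

Sections~\ref{sec-1pt}--\ref{sec-slice} take place in the fixed-metric setting and prove Proposition~\ref{prop-slice}. Proposition~\ref{prop-regular} is proved in Section~\ref{sec-regular}, and the two are combined in Section~\ref{sec-end}.

\subsection{One-point estimate}
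\label{sec-1pt}

\begin{lem}\label{lem-1pt}
If $m$ is large enough, then $\BB P_m[z\in S_\delta]\succeq\delta$ for all $z\in A$ and $\delta\in(0,s/2]$.
\end{lem}

\begin{proof}
Condition on all coefficients except $Y_{0,0}$, and set $\theta(t):=D^{F_1+t\phi}(0,z)$. Since $\phi=1$ on $B_{1/2}(0)$, the bound~\eqref{eqn-F1} gives
\[
e^{\xi(t-c_1m)}D(0,\bdy B_{1/4}(0))\le\theta(t)\le e^{\xi(t+c_1m)}\sup_{u\in A}D(0,u;B_{1/2}(0)).
\]
The supremum is finite: the internal metric on $B_{1/2}(0)$ agrees locally with $D$, so it is finite and continuous. Hence for large $m$, not depending on $z$ or $F_1$, we have $\theta(-\sigma_0m^2)<s/2$ and $\theta(\sigma_0m^2)>s$.

As $0\le\phi\le1$, the function $\log\theta$ is non-decreasing and $\xi$-Lipschitz. So $\theta(t)\in[s-\delta,s]$ on a subinterval of $[-\sigma_0m^2,\sigma_0m^2]$ of length at least $\xi^{-1}\log\frac{s}{s-\delta}\ge\delta/(\xi s)$. To conclude, note that $D^F(0,z)=\theta(\sigma_0Y_{0,0})$ and that the density of $\sigma_0Y_{0,0}$ is bounded below on $[-\sigma_0m^2,\sigma_0m^2]$.
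\end{proof}

\subsection{Two-point estimate}
\label{sec-2pt}

If $z$ and $w$ are almost equally far from $0$, then a near-optimal path from $0$ to $w$ cannot pass very close to $z$. A sufficiently small bump at $z$ therefore changes the distance to $z$ without changing the distance to $w$.

\begin{lem}\label{lem-2pt}
Let $b>\beta>0$. Let $K\subset A\cap\mcl R^\beta(D)$ be a set on which the limit in~\eqref{eqn-regular} is uniform in $z$. There is an $r_0\in(0,1)$ such that for all $\delta>0$ and all $z,w\in K$ with $0<|z-w|\le r_0$,
\[
\BB P_m[z,w\in S_\delta]\preceq\delta^2|z-w|^{-b}.
\]
\end{lem}

\begin{proof}
\noindent\textit{Step 1: choice of the bump.}
Fix $\kappa\in(1,b/\beta)$, and set
\begin{gather*}
r:=|z-w|,\qquad n:=\lceil\kappa\log r^{-1}\rceil,\qquad B:=B_{e^{-n}}(z_n)\subset B_{2e^{-n}}(z),\\
\rho:=\sup_{u\in B}D(z,u),\qquad\ell:=D(z,\bdy B_{e^{-n}/4}(z)).
\end{gather*}
As $r\to0$, uniformly over $z,w\in K$, we have $D(z,w)=r^{\beta+o(1)}$, while $\rho$ and $\ell$ are both $r^{\kappa\beta+o(1)}$. Also $\sigma_n=r^{o(1)}$. So we can choose $r_0$ such that for $r\le r_0$,
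\begin{equation}\label{eqn-r0}
D(z,w)\ge4M^2\rho,\qquad D(z,w)\ge r^b,\qquad\sigma_n\ell\ge r^b .
\end{equation}
If $\delta>D(z,w)/(6M)$, then~\eqref{eqn-hit} already gives $\BB P_m[z\in S_\delta]\preceq\delta\le6M\delta^2r^{-b}$. So assume from now on that $\delta\le D(z,w)/(6M)$.

\medskip
\noindent\textit{Step 2: short paths to $w$ avoid the bump.}
Suppose that $E_m$ occurs and $z,w\in S_\delta$. If a path $P$ from $0$ to $w$ visits a point $u\in B$, then by the triangle inequality,~\eqref{eqn-M} and~\eqref{eqn-r0},
\begin{align*}
\len_F(P)&\ge D^F(0,u)+D^F(u,w)\ge D^F(0,z)+D^F(z,w)-2D^F(z,u)\\
&\ge s-\delta+\frac{D(z,w)}{M}-2M\rho\ge s-\delta+\frac{D(z,w)}{2M}\ge s+2\delta .
\end{align*}
But $D^F(0,w)\le s+\delta$. Hence $D^F(0,w)=L(\Gamma)$, where $\Gamma$ is the family of paths from $0$ to $w$ which avoid $B$. We have shown that
\[
\BB P_m[z,w\in S_\delta]\le\BB P_m\big[|L(\Gamma)-s|\le\delta,\ z\in S_\delta\big].
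\]

\medskip
\noindent\textit{Step 3: conditioning.}
Let $j=(n,z_n)\in\mcl J$. Since $\phi_{n,z_n}$ vanishes off $B$, the variable $L(\Gamma)$ is determined by $(Y_k)_{k\ne j}$. By~\eqref{eqn-nest}, every path from $0$ to $z$ spends time at least $\ell$ in $B_{n,z_n}$. Lemma~\ref{lem-density} and~\eqref{eqn-r0} thus give
\[
\BB P_m\big[z\in S_\delta\,\big|\,(Y_k)_{k\ne j}\big]\preceq\delta r^{-b}.
\]
Since $\BB P_m[|L(\Gamma)-s|\le\delta]\preceq\delta$ by~\eqref{eqn-1pt}, the lemma follows.
\end{proof}

\subsection{Slicing a fixed set}
\label{sec-slice}

For a finite measure $\nu$, let $I_\Delta(\nu):=\iint|z-w|^{-\Delta}\,d\nu(z)\,d\nu(w)$. For a compact set $K$, let $\capa_\Delta(K)$ be the supremum of $1/I_\Delta(\nu)$ over probability measures $\nu$ on $K$, with $\capa_\Delta(\emptyset)=0$. We use Frostman's theorem~\cite[Chapter 8]{mattila} in both directions: a compact set of positive $\Delta$-capacity has dimension at least $\Delta$, and a Borel set of dimension greater than $\Delta$ carries a probability measure $\nu$ with $I_\Delta(\nu)<\infty$. Capacity is continuous along decreasing sequences of compact sets, by weak compactness and the lower semicontinuity of $I_\Delta$.

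\begin{proof}[Proof of Proposition~\ref{prop-slice}]
Fix $m$ as in Lemma~\ref{lem-1pt}. Choose $b>\beta$ with $\Delta+b<\dimE X$, and a probability measure $\nu$ on $X$ with $I_{\Delta+b}(\nu)<\infty$. By Egorov's theorem and inner regularity, there is a compact set $K\subset X$ with $\nu(K)>0$ on which the limit in~\eqref{eqn-regular} is uniform. After shrinking $K$, we may assume that its Euclidean diameter is at most the number $r_0<1$ from Lemma~\ref{lem-2pt}.

For $\delta\in(0,s/2]$, let $\nu_\delta$ be the restriction of $\delta^{-1}\nu$ to the compact set $K\cap S_\delta$. Lemmas~\ref{lem-1pt} and~\ref{lem-2pt} give
\[
\BB E_m[\nu_\delta(K)]\succeq\nu(K)\qquad\text{and}\qquad\BB E_m[I_\Delta(\nu_\delta)]\preceq I_{\Delta+b}(\nu).
\]
Since $\nu_\delta(K)^2\le\capa_\Delta(K\cap S_\delta)\,I_\Delta(\nu_\delta)$, the Cauchy--Schwarz inequality yields
\[
\BB E_m[\capa_\Delta(K\cap S_\delta)]\ge\frac{\BB E_m[\nu_\delta(K)]^2}{\BB E_m[I_\Delta(\nu_\delta)]}\succeq\frac{\nu(K)^2}{I_{\Delta+b}(\nu)}>0 .
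\]
These capacities are at most $1$, and they decrease to $\capa_\Delta(K\cap S_0)$ as $\delta\downarrow0$. By dominated convergence, $\capa_\Delta(K\cap S_0)>0$ with positive probability under $\BB P_m$, and so also under $\BB P$.
\end{proof}

\subsection{Regular thick points}
\label{sec-regular}

\begin{proof}[Proof of Proposition~\ref{prop-regular}]
Write $\beta=\beta_\alpha>0$, and let $\mu_h$ be as in Fact~\ref{fact-gmc}. We show by a first moment bound that $\mu_h$-typical points are $\beta$-regular. For $(n,v)\in\mcl J$, let $V_{n,v}:=\mu_{h^{n,v}}(\ol{B_{1/2}(0)})$. Changing variables in the definition of $\mu_h$ gives
\begin{equation}\label{eqn-mass}
\mu_h(B_{n,v})=e^{\alpha h_1(v)}\,e^{-2n}\,e^{\alpha G_{n,v}-\alpha^2n/2}\,V_{n,v}.
\end{equation}
The pair $(V_{n,v},W_{n,v})$ is independent of $G_{n,v}$, and its law does not depend on $(n,v)$. Put
\[
U_{n,v}:=e^{|G_{n,v}-\alpha n|}\,W_{n,v}\,(1+V_{n,v}).
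\]
For small $\ep>0$, Facts~\ref{fact-moment} and~\ref{fact-gmc} and H\"older's inequality give $\BB E[(1+V_{n,v})^{1+\ep}W_{n,v}^\ep]<\infty$. Shifting the Gaussian density gives
\[
\BB E\big[e^{\alpha G_{n,v}-\alpha^2n/2}e^{\ep|G_{n,v}-\alpha n|}\big]=\BB E\big[e^{\ep|G_{n,v}|}\big]\le2e^{\ep^2n/2}.
\]
Therefore $\BB E[e^{-\alpha h_1(v)}\mu_h(B_{n,v})U_{n,v}^\ep]\preceq e^{-2n+\ep^2n/2}$. Summing, and recalling that $h_1(\cdot)$ is bounded on $\BB D$, we find that a.s.
\[
\int_A\sum_{n\ge1}e^{-\ep^2n}U_{n,z_n}^\ep\,d\mu_h(z)\le\sum_{(n,v)\in\mcl J}e^{-\ep^2n}\mu_h(B_{n,v})U_{n,v}^\ep<\infty .
\]
So for $\mu_h$-a.e.\ $z\in A$, we have $U_{n,z_n}\le e^{\ep n}$ for all large $n$. Each of the three factors of $U_{n,v}$ is at least $1$. Letting $\ep\to0$ along a sequence, we obtain for $\mu_h$-a.e.\ $z\in A$ that
\[
G_{n,z_n}=\alpha n+o(n),\qquad W_{n,z_n}=e^{o(n)},\qquad V_{n,z_n}\le e^{o(n)}.
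\]

Fix such a $z$. For $v=z_n$, all four terms of~\eqref{eqn-scale} are $e^{-\beta n+o(n)}$. If $|u-z|<e^{-n}/4$, then $z,u\in B_{n,z_n}$, so $D_h(z,u)\le e^{-\beta n+o(n)}$. If $|u-z|\ge e^{-n}$, then by~\eqref{eqn-nest} every path from $z$ to $u$ crosses the annulus in~\eqref{eqn-scale}, so $D_h(z,u)\ge e^{-\beta n+o(n)}$. Thus $z\in\mcl R^\beta(D_h)$. In addition,~\eqref{eqn-nest} and~\eqref{eqn-mass} give $\mu_h(B_r(z))\le r^{2-\alpha^2/2+o(1)}$ as $r\to0$.

Now $\mu_h(A)>0$ and $\mu_h$ is carried by $\mcl T_h^\alpha$. So this last bound holds on a subset of $A\cap\mcl T_h^\alpha\cap\mcl R^\beta(D_h)$ of positive $\mu_h$-mass. The mass distribution principle~\cite[Section 4.1]{falconer} completes the proof.
\end{proof}

\subsection{Proofs of the dimension lower bounds}
\label{sec-end}

\begin{proof}[Proof of Theorem~\ref{thm-thick}, lower bound]
Let $0<\Delta<\Delta_\alpha$ and $\beta=\beta_\alpha$. Since $F$ is bounded, the circle averages of $h$ and $h'$ differ by a bounded amount, and $D_h$ and $D_{h'}$ are bi-Lipschitz equivalent. Hence the Borel set
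\[
X:=A\cap\mcl T_h^\alpha\cap\mcl R^\beta(D_h)=A\cap\mcl T_{h'}^\alpha\cap\mcl R^\beta(D_{h'})
\]
is determined by $h'$. By Proposition~\ref{prop-regular}, a.s.\ $\dimE X\ge2-\alpha^2/2>\Delta+\beta$. Condition on $h'$ and apply Proposition~\ref{prop-slice} with $D=D_{h'}$. We find that $\dimE(X\cap\bdy\mcl B_s)\ge\Delta$ with positive conditional probability a.s., and hence with positive probability. On this event, $\dimQ(X\cap\bdy\mcl B_s)\ge\Delta/\beta$ by Lemma~\ref{lem-compare}. Since $X\subset\mcl T_h^\alpha\cap\wh{\mcl T}_h^\alpha$, it remains only to let $\Delta\uparrow\Delta_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bdy}, lower bound]
We have $\beta_\gamma=(2-\gamma^2/2)/d_\gamma$, so $\Delta_\gamma/\beta_\gamma=d_\gamma-1$ and $\Delta_\gamma>0$. Also $\Delta_\xi=2-\xi Q+\xi^2/2\ge\Delta_\gamma>0$. Apply Theorem~\ref{thm-thick} with $\alpha=\gamma$ for the quantum dimension and with $\alpha=\xi$ for the Euclidean dimension.
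\end{proof}

\appendix

\section{Gaussian free field review}
\label{sec-gff}

The field $h$ is the centered Gaussian distribution on $\BB C$ with covariance kernel
\[
\log\frac{\max\{|z|,1\}\max\{|w|,1\}}{|z-w|}.
\]
For smooth compactly supported $f$ and $g$, write $(f,g)_\nabla:=\frac1{2\pi}\int\nabla f\cdot\nabla g$ and $(h,f)_\nabla:=-\frac1{2\pi}(h,\Delta f)$. We used the following standard properties; see~\cite[Section 3.1]{ds} and~\cite{bp}.
\begin{itemize}
\item The covariance of $(h,f)_\nabla$ and $(h,g)_\nabla$ is $(f,g)_\nabla$. If $f$ is supported in $\BB D$, the covariance of $(h,f)_\nabla$ and $(h,g)$ is $\int fg$.
\item The circle averages have a version which is jointly continuous in $(r,z)$, and we work with this version.
\item For $r>0$ and $v\in\BB C$, the field $h(r\cdot+v)-h_r(v)$ has the law of $h$.
\item For $r\le1$, the variable $h_r(v)-h_1(v)$ is centered Gaussian with variance $\log r^{-1}$ and is independent of $(h-h_r(v))|_{B_r(v)}$.
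\end{itemize}

\end{document}
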